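\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,ytableau}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Grid}[1]{\operatorname{Grid}(#1)}

\title{Unique rook placements on permutation grids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis and Won showed that the crossword grid of a permutation has exactly one rook placement precisely when the permutation is covered by an increasing and a decreasing subsequence with a common entry. We give a short, self-contained proof. A unique placement allows us to trade the across words for the down words one at a time, without ever holding two words that cross, and a count at the right moment locates the common entry. The same method proves the conjecture of Lewis and Won that the permutations whose grids have at most two placements are exactly the skew-merged permutations.
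\end{abstract}

\maketitle

\section{Introduction}

The black squares of a crossword cut its rows and columns into words. Lewis and Won \cite{LW} recently studied the ways of placing rooks on the white squares so that each word holds exactly one rook. Their main theorem \cite[Theorem~3.7]{LW} concerns grids whose black squares form the matrix of a permutation $w$. It says that there is exactly one placement if and only if $w$ is the union of an increasing and a decreasing subsequence that share an entry. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\ytableausetup{boxsize=1.4em}
\[
\begin{ytableau}
*(white)\leftarrow&*(black)&\uparrow&&\uparrow\\
&&\uparrow&&*(black)\\
\leftarrow&\leftarrow&*(black)&\rightarrow&\rightarrow\\
*(black)&&\downarrow&&\\
\downarrow&&\downarrow&*(black)&\rightarrow
\end{ytableau}
\hspace{36pt}
\begin{ytableau}
*(white)\bullet&*(black)&&&\bullet\\
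&&\bullet&&*(black)\\
&\bullet&*(black)&\bullet&\\
*(black)&&\bullet&&\\
\bullet&&&*(black)&\bullet
\end{ytableau}
\]
\caption{The permutation $2~5~3~1~4$ is the union of $2~3~4$ and $5~3~1$. The words pointing away from the shared entry do not cross (left), and the grid has only one rook placement (right).}
\label{fig:example}
\end{figure}

The problem has an earlier history in another language. After the grid is given a white border, its placements become the alternating sign matrices whose $-1$s are at the black squares \cite[Remark~3.2]{LW}. Brualdi and Kim \cite{BK} proved that such a \emph{bordered-permutation} pattern of $-1$s always has a completion to an alternating sign matrix, and they characterized the patterns with a unique completion. Borsik, Frank, Madarasi, and Tak\'acs \cite[Remark~6.2]{BFMT} noted that the existence statement, which Brualdi and Kim obtained by induction, also follows from a general feasibility criterion. (Our account of \cite{BK} rests on its abstract and on \cite{BFMT}, so the comparison of proofs below is with \cite{LW}.)

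The difficult half of the theorem is to recover the two subsequences from the uniqueness of the placement. In \cite{LW} this is done by induction on the size of the grid. A recursive construction with four cases gives an injection from the placements on a smaller grid, and a further nested case analysis on the position of the deleted square produces a second placement. We replace all of this with the standard fact that a bipartite graph with a unique perfect matching has a triangular biadjacency matrix, followed by one count. The argument does not pass to a smaller grid, split into cases, or use the existence of placements on other grids. For the easier half we keep the idea of \cite{LW}: the rooks are forced one after another, starting from the edges.

Section~\ref{sec:general} contains the definitions and the fact about matchings. The main theorem is proved in Sections~\ref{subsec:arms} and~\ref{subsec:one}. Section~\ref{subsec:two}, which is not needed for that proof, applies the method to show that placements always exist and to settle \cite[Conjecture~3.9]{LW} on skew-merged permutations. Section~\ref{sec:questions} records two questions.

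\section{Rook placements on arbitrary grids}
\label{sec:general}

A \emph{grid} is a rectangular array of black and white squares, with rows numbered from north to south and columns from west to east. The maximal horizontal runs of white squares are its \emph{across words}, and the maximal vertical runs are its \emph{down words}. Two words \emph{meet} if they have a square in common. A \emph{rook placement} is a set of white squares, called \emph{rooks}, containing exactly one square of each word. Equivalently, it is a bijection that matches each across word with a down word that it meets.

The following lemma is standard; it is the simplest case of the decomposition of Dulmage and Mendelsohn \cite{DM}.

\begin{lemma}\label{lem:triangular}
If a grid has exactly one rook placement, then its across words and down words can be numbered $a_1,\dots,a_m$ and $d_1,\dots,d_m$ so that $a_i$ does not meet $d_j$ when $i>j$.
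\end{lemma}

\begin{proof}
Given a placement $R$, form a directed graph $D(R)$ on its rooks, with an arrow from $r$ to $r'\neq r$ whenever the across word of $r$ meets the down word of $r'$. A directed cycle gives another placement: slide each rook of the cycle along its across word into the down word of the next one. So if $R$ is the only placement, then $D(R)$ is acyclic, and we can number the rooks so that every arrow goes from a smaller number to a larger one. Let $a_i$ and $d_i$ be the words containing the $i$th rook.
\end{proof}

\section{Permutation grids}
\label{sec:perm}

For $w\in S_n$, let $\Grid{w}$ be the $n\times n$ grid whose black squares are $(i,w(i))$ for $1\le i\le n$. We identify the entries of $w$ with these squares, so that increasing subsequences run from NW to SE and decreasing subsequences from NE to SW. A black square $c$ is a \emph{center} if $w$ is the union of an increasing and a decreasing subsequence that both contain $c$.

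\subsection{Arms}
\label{subsec:arms}

Every black square has four \emph{arms}, consisting of the squares due north, south, east, and west of it. Four of these $4n$ arms are empty, one at each edge of the grid; we keep them and count them as four different arms. The others are the $2n-2$ across words and the $2n-2$ down words. (Thus the words form an orthogonal ray graph in the sense of \cite{STU}.) A family of arms is \emph{disjoint} if no two of its members meet. Only a horizontal arm and a vertical arm can meet.

Fix a black square $c$. Every other black square has one arm that reaches the row of $c$ and one that reaches the column of $c$. We call these arms \emph{inward}; each of them meets an arm of $c$. The remaining $2n+2$ arms, including the four arms of $c$, are \emph{outward}. The nonempty outward arms for $c=(3,3)$ are marked in Figure~\ref{fig:example}.

\begin{lemma}\label{lem:center}
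A black square $c$ is a center if and only if the outward arms are disjoint.
\end{lemma}

\begin{proof}
The row and column of $c$ cut the rest of the grid into four quadrants, and $c$ is a center exactly when the black squares are increasing in the NW and SE quadrants and decreasing in the other two. The outward arms of a black square other than $c$ stay inside its quadrant. For black squares $p,q$ in the NW quadrant, the west arm of $p$ meets the north arm of $q$ exactly when $q$ is SW of $p$. So the outward arms in that quadrant are disjoint exactly when its black squares are increasing. The other quadrants follow by reflection.
\end{proof}

\subsection{Permutation grids admitting one placement}
\label{subsec:one}

A row is \emph{full} in a family of arms if the family contains both horizontal arms of the black square in that row. The proof turns on the following count.

\begin{lemma}\label{lem:count}
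If a disjoint family of $2n+2$ arms has exactly one full row, then the black square $c$ in that row is a center.
\end{lemma}

\begin{proof}
Every other black square contributes at most one horizontal arm, because its row is not full, and at most one vertical arm, because no arm of the family can cross the full row. Since $2n+2=4+2(n-1)$, the square $c$ must contribute all four of its arms. This excludes every inward arm. Hence the family consists of the $2n+2$ outward arms, and Lemma~\ref{lem:center} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{LW}}]\label{thm:one}
For $w\in S_n$, there is exactly one rook placement on $\Grid{w}$ if and only if $w$ has a center, that is, if and only if $w$ is the union of an increasing and a decreasing subsequence with a common entry.
\end{theorem}

\begin{proof}
Both conditions hold when $n=1$, so let $n\geq2$.

Suppose that there is exactly one placement. Number the words as in Lemma~\ref{lem:triangular}, with $m=2n-2$. Then for $0\le j\le m$,
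\begin{equation}\label{eq:chain}
F_j=\{d_1,\dots,d_j\}\cup\{a_{j+1},\dots,a_m\}\cup\{\text{the four empty arms}\}
\end{equation}
is a disjoint family of $2n+2$ arms. The family $F_0$ has $n$ full rows, $F_m$ has none, and each step from $F_j$ to $F_{j+1}$ destroys at most one. So some $F_j$ has exactly one full row, and $w$ has a center by Lemma~\ref{lem:count}.

Conversely, suppose that $c$ is a center, in row $s$. For $2\le i\le s$, let $N_i$ be the north arm of the black square in row $i$, and for $1\le i<s$, let $A_i$ be the inward across word in row $i$. The word $N_i$ is outward, so by Lemma~\ref{lem:center} it meets only inward across words. As it has one square in each of rows $1,\dots,i-1$, it meets exactly $A_1,\dots,A_{i-1}$. A placement must therefore match $N_2$ with $A_1$, then $N_3$ with $A_2$, and so on. This pairs the outward words that point north with the inward across words north of $c$. Rotating the grid gives the corresponding forced pairs to the south, east, and west. Every word belongs to exactly one of these pairs, so they form a placement, and it is the only one.
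\end{proof}

\begin{remark}
By Schensted's theorem \cite{Sch}, the first row and first column of the Robinson--Schensted shape of $w$ have the lengths of a longest increasing and a longest decreasing subsequence. The shape is a hook exactly when these lengths add up to $n+1$. An increasing and a decreasing subsequence share at most one entry, so this happens exactly when $w$ has a center. This gives the other form of the theorem in \cite{LW}: the placement is unique if and only if $w$ has hook shape.
\end{remark}

\subsection{Permutation grids admitting at most two placements}
\label{subsec:two}

To go beyond Theorem~\ref{thm:one}, we repeat the count of Lemma~\ref{lem:count} with any number of full rows. Full columns are defined in the same way as full rows.

\begin{lemma}\label{lem:bound}
A disjoint family has at most $2n+2$ arms. Suppose that it has exactly $2n+2$ arms and at least one full row, and let $s$ and $s'$ be its first and last full rows. Then rows $s,\dots,s'$ are all full, every other row contributes exactly one horizontal arm, and the vertical arms of the family are the north arms of the black squares in rows $1,\dots,s$ and the south arms of those in rows $s',\dots,n$.
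\end{lemma}

\begin{proof}
A family with no full row and no full column has at most $2n$ arms. So, transposing if necessary, assume that there is a full row. No vertical arm of the family crosses a full row. A black square outside the full rows therefore contributes at most one horizontal and one vertical arm, and no vertical arm if it lies between rows $s$ and $s'$. A black square in a full row contributes two horizontal arms; it can contribute a north arm only if it is in row $s$, and a south arm only if it is in row $s'$. The total is at most $2n+2$, and equality forces the stated description.
\end{proof}

The bound already implies the existence theorem of \cite{BK} and \cite[Proposition~3.3]{LW}.

\begin{proposition}\label{prop:existence}
For every $w\in S_n$, there is a rook placement on $\Grid{w}$.
\end{proposition}

\begin{proof}
There are equally many across and down words, so by Hall's theorem \cite{Hall} it is enough to show that if $x$ across words together meet exactly $y$ down words, then $x\le y$. These $x$ words, the other $2n-2-y$ down words, and the four empty arms form a disjoint family. Lemma~\ref{lem:bound} gives $x+(2n-2-y)+4\le 2n+2$, as required.
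\end{proof}

A permutation is \emph{skew-merged} if it is the union of an increasing and a decreasing subsequence, which need not share an entry. The ``if'' half of the next theorem is \cite[Proposition~3.8]{LW}, and the ``only if'' half is the open part of \cite[Conjecture~3.9]{LW}. The division of a skew-merged permutation into monotone quadrants is well known; see \cite{Atk}.

\begin{theorem}\label{thm:two}
For $w\in S_n$, the number of rook placements on $\Grid{w}$ is $1$ or $2$ if and only if $w$ is skew-merged.
\end{theorem}

\begin{proof}
If $w$ has a center, both conditions hold. Assume that it has none, so that $n\ge2$ and, by Theorem~\ref{thm:one} and Proposition~\ref{prop:existence}, there are at least two placements.

Regard the squares as points of $\mathbb{R}^2$. Call a point $z$ with neither coordinate in $\{1,\dots,n\}$ a \emph{virtual center} if the black squares are increasing in its NW and SE quadrants and decreasing in the other two. Each black square has two arms pointing away from $z$, which we again call outward. As in Lemma~\ref{lem:center}, $z$ is a virtual center exactly when these $2n$ arms are disjoint.

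Suppose that $w$ is skew-merged. Extend its two subsequences to an increasing and a decreasing homeomorphism of $\mathbb{R}$, and let $z$ be the point where their graphs cross. A black square sharing a coordinate with $z$ would equal $z$ and be a center. Hence $z$ is a virtual center. If $s$ rows lie north of $z$, the last paragraph of the proof of Theorem~\ref{thm:one} forces at least $(s-1)+(n-s-1)=n-2$ rooks in outward down words, and likewise at least $n-2$ in outward across words. At most two across words and two down words remain, so there are at most two placements.

Conversely, suppose that there are exactly two placements, and let $R$ be one of them. It suffices to find a virtual center. The other placement permutes the down words among the rooks of $R$, so the graph $D(R)$ from the proof of Lemma~\ref{lem:triangular} has a directed cycle $C$. Different cycles give different placements, so $C$ is the only one. In particular, the only arrows between rooks of $C$ are those of $C$, and contracting $C$ to a vertex leaves an acyclic graph. We may therefore number the rooks so that those of $C$ receive consecutive numbers $k+1,\dots,\ell$ and every arrow not on $C$ goes from a smaller number to a larger one. Let $a_i$ and $d_i$ be the words containing the $i$th rook, and call them \emph{active} if $k<i\le\ell$.

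The families $F_j$ of \eqref{eq:chain} are disjoint for $j\le k$ and for $j\ge\ell$. By Lemma~\ref{lem:count} and its transpose, none of these has exactly one full row or exactly one full column. Moving forward from $F_0$ and backward from $F_m$, we conclude that $F_k$ has at least two full rows and $F_\ell$ has at least two full columns. By Lemma~\ref{lem:bound} and its transpose, these rows are consecutive, as are these columns. They intersect in a rectangle $Q$.

We obtain $F_\ell$ from $F_k$ by deleting the active across words and adding the active down words, so $F_\ell$ contains all vertical arms of $F_k$. If $Q$ is $2\times2$, then Lemma~\ref{lem:bound} shows that the vertical arms of $F_k$ and the horizontal arms of $F_\ell$ are exactly the arms pointing away from the midpoint of $Q$. They all lie in the disjoint family $F_\ell$, so this midpoint is a virtual center.

To rule out a larger $Q$, we use three facts.
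\begin{enumerate}
\item[(i)] \emph{Each active word meets exactly two other active words.} This holds because the only arrows between rooks of $C$ are those of $C$.
\item[(ii)] \emph{Both words through a white square of $Q$ are active.} The across word is in $F_k$ and the down word is in $F_\ell$. Since they meet, neither is in both families.
\item[(iii)] \emph{A black square with an active arm lies in a row or a column that meets $Q$.} By Lemma~\ref{lem:bound}, any other black square has exactly one horizontal and one vertical arm in each of $F_k$ and $F_\ell$, so none of its arms is deleted or added.
\end{enumerate}
These facts are preserved by transposition and reflection, so suppose that $Q$ has at least three columns. By (i) and (ii), no across word has three squares in $Q$, so each row meeting $Q$ has its black square inside $Q$. By (iii), every active word is then an arm of a black square whose column meets $Q$. In particular, all active down words lie in such columns, so by (i) and (ii) an across word that enters $Q$ has exactly two squares there. Each row of $Q$ is thus one of
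\[
\blacksquare\,\square\,\square,\qquad\quad
\square\,\square\,\blacksquare,\qquad\quad
\square\,\square\,\blacksquare\,\square\,\square.
\]
Since $Q$ has at least two rows and no two of them are alike, it is a $2\times3$ rectangle with black squares in opposite corners. The black square $p$ in its middle column lies outside $Q$, say to the north. Every active across word lies in the row of $p$ or in one of the two rows meeting $Q$. Hence the south arm of the black square in the top row of $Q$, which is active by (ii), meets only one active across word. This contradicts (i).
\end{proof}

\section{Questions}
\label{sec:questions}

\subsection{Other small numbers of placements}

Lewis and Won conjecture that the positive integers that do not count the placements on any permutation grid are $4$, $12$, and those congruent to $3$ modulo $4$ \cite[Conjecture~3.10]{LW}. With more than two placements, the cycle $C$ above has to be replaced by a strongly connected component of $D(R)$.

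\begin{question}
Which directed graphs occur as strongly connected components of $D(R)$ for permutation grids? Does their structure account for the missing values?
\end{question}

\subsection{Other grids}

Lemma~\ref{lem:triangular} holds for every grid, whereas Lemma~\ref{lem:count} uses the black square in each row and column.

\begin{question}
Is there a similar count for grids with at most one black square in each row and column, and does it identify those with a unique placement?
\end{question}

\end{document}
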